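# Intermediate extensions of Harris–Taylor local systems: a local proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer showed that the $p$ and $p+$ intermediate extensions of an integral Harris–Taylor local system agree when the underlying cuspidal representation has supercuspidal reduction modulo $l$. His argument rests on the integral structure of the nearby cycles, and on their rational description by the trace formula. We give a local proof that uses neither. The Whittaker coefficients of the stalks are iterated Fourier transforms, and the Fourier transform preserves irreducibility modulo $l$.

## Introduction

The question comes from Boyer's programme on Ihara's lemma for unitary groups. To control torsion in the cohomology of a Harris–Taylor perverse sheaf on both sides of the middle degree, one needs its two integral versions to coincide. The proof of this in [B] has the following stages.

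- The nearby cycles $\Psi$ and the Harris–Taylor sheaves are determined over $\overline{\mathbb Q}_l$ by global methods [HT], [B1].
- The integral sheaf $\Psi$ is filtered by means of the Newton stratification [B2].
- These filtrations are shown to be saturated, with $p$-intermediate extensions as graded pieces. This is the substance of the proof that Lubin–Tate cohomology is torsion free [B4].
- Finally $\Psi$ is decomposed, a filtration is compared with its dual, and the dependence on the lattice is removed.

Later versions of [B4] prove the theorem together with the third stage. We know of no other proof.

The aim of this paper is to prove the theorem without any of these stages. At infinite level, a transversal slice to a Newton stratum is the space of maps $\mathcal O^k\to\mathcal O(1/n)$ on the Fargues–Fontaine curve. Dividing by one section lowers $k$ and $n$ by one, and on Whittaker coefficients this step is a Fourier transform. So one irreducible representation modulo $l$ produces a sequence of irreducible equivariant sheaves on punctured discs. Each is constant or has no cohomology, and this dichotomy determines the stalks. The price is the language of diamonds. The results we quote from that theory are general and say nothing about Harris–Taylor sheaves.

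Several ideas are borrowed.

- The use of Bernstein–Zelevinsky derivatives on these sheaves is Boyer's [B3], [B4]. The torsion criterion of §1.3 is in [J].
- Iterated Fourier transforms go back to Drinfeld and Laumon [L]. Anschütz and Le Bras carried them to the curve [AL, §3.5].
- The sequence $0\to\mathcal O^k\to\mathcal O(1/n)\to\mathcal O(1/h)\to0$ attached to a point of height $h$ appears in [M, §4.3]. For $k=1$ it appears in work announced by Barthel, Mann, Ray, Schlank, Senger, Weinstein and Zhou.
- §2.2 follows the treatment of the charts of $\mathrm{Bun}_G$ in [FS, V.3–V.4].

The paper is organized as follows. In §1 we state the theorem and reduce it to Proposition 1.3.2. In §2 we pass to the local model, and in §3 we prove the proposition. The theorem concerns the tower of Shimura varieties, so we work at the cofinal levels $m\ge1$ at $v$. For completeness, §4 settles the level $m=0$, where there is one exception. Notation for representations is in the appendix.

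## 1. Integral Harris–Taylor perverse sheaves

### 1.1. Reminders on some unitary Shimura varieties

Let $X$ be the geometric special fibre at $v$ of a Shimura variety of [HT]. It has dimension $d-1$ and Drinfeld level $m$ at $v$. Write $K=F_v$, with uniformizer $\varpi$ and residue field $\mathbb F_q$ of characteristic $p\ne l$. Let
$$j^{\ge h}:X^{=h}\hookrightarrow X^{\ge h}$$
be the inclusion of the Newton stratum of height $h\geq 1$ in its closure. Until §4 we assume $m\ge1$.

For each direct summand of rank $h$ of $(\varpi^{-m}\mathcal O_K/\mathcal O_K)^d$, consider the closed subscheme $Y$ where the level structure vanishes on it. The stratum $X^{=h}$ is the disjoint union of the $Y\cap X^{=h}$, so we may work on a single $Y$. Put $Y^k=Y\cap X^{=h+k}$ and, throughout, $n=h+k$.

Let $H_n$ be the formal $\mathcal O_K$-module of dimension one and height $n$ over $\overline{\mathbb F}_q$. Let $R_{k,m}$ be the quotient of its deformation ring of level $m$ on which $h$ of the basis vectors vanish. At a closed point $z\in Y^k$ one has [HT, II.2, III.4]
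$$\widehat{\mathcal O}_{Y,z}\simeq R_{k,m}[[T_1,\dots,T_{d-n}]],\qquad R_{k,m}\simeq\overline{\mathbb F}_q[[X_1,\dots,X_k]],\tag{1}$$
and the formal module comes from $R_{k,m}$. In particular $Y^k$ is smooth of codimension $k$.

### 1.2. Harris–Taylor local systems

Let $D_n$ be the central division algebra over $K$ of invariant $1/n$. On $X^{=h}$, the isomorphisms of the formal module with $H_h$ form the *Igusa torsor*, with group $\mathcal O_{D_h}^\times$.

Let $\pi_v$ be an irreducible cuspidal integral representation of $GL_g(K)$, and let $h=tg$. Let $\rho=\pi_v[t]_D$ be the Jacquet–Langlands transfer of $\mathrm{St}_t(\pi_v)$ to $D_h^\times$. Through the Igusa torsor, a stable lattice $\Gamma\subset\rho$ defines a local system $\mathcal L_\Gamma(\pi_v,t)$.

If $\pi_v$ has supercuspidal reduction, then *the reduction $\bar\rho$ is irreducible* [D, 3.1.4]. This is our only use of that hypothesis.

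### 1.3. Statement in the supercuspidal case

**1.3.1. Theorem.** *Suppose that the reduction of $\pi_v$ modulo $l$ is supercuspidal. For every $1\le t\le\lfloor d/g\rfloor$ and every stable lattice $\Gamma$ of $\pi_v[t]_D$,*
$${}^pj^{\ge tg}_{!*}\mathcal L_\Gamma(\pi_v,t)[d-tg]\simeq{}^{p+}j^{\ge tg}_{!*}\mathcal L_\Gamma(\pi_v,t)[d-tg].$$

The lattice is defined over the integers $\mathbb O$ of a finite extension of $\mathbb Q_l$, with uniformizer $\lambda$. It suffices to work over $\mathbb O$.

Consider a space with strata indexed by $0\le a\le k$. Let $j_a$ be the open immersion of the union of the strata $<a$ into the union of the strata $\le a$. The *Deligne complex* of a local system $\mathcal L$ on the open stratum is
$$\tau_{\le k-1}Rj_{k*}\cdots\tau_{\le1}Rj_{2*}\,\tau_{\le0}Rj_{1*}\mathcal L .$$
Its *link* at a point of the stratum $a$ is the stalk taken just before $\tau_{\le a-1}$ is applied. For $\Lambda=\mathbb O$ or $\mathbb O/\lambda^\nu$, write $\mathrm{Lk}_z(\Lambda)$ for the link of $\mathcal L_\Gamma\otimes\Lambda$ at a closed point $z\in Y$. By (1) and regular base change, these complexes have lisse cohomology along the strata.

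**1.3.2. Proposition.** *Suppose that $\bar\rho$ is irreducible. For $k,\nu\ge1$ and $z\in Y^k$, the map*
$$H^{k-1}\mathrm{Lk}_z(\mathbb O/\lambda^\nu)\longrightarrow H^{k-1}\mathrm{Lk}_z(\mathbb O/\lambda)$$
*is surjective.*

*Proof of the theorem.* We show by induction on $k$ that $H=H^k\mathrm{Lk}_z(\mathbb O)$ is torsion free for $z\in Y^k$. By the induction hypothesis, the earlier truncations commute with $\otimes^{\mathbb L}\mathbb O/\lambda^\nu$. Hence $\mathrm{Lk}_z(\mathbb O/\lambda^\nu)=\mathrm{Lk}_z(\mathbb O)\otimes^{\mathbb L}\mathbb O/\lambda^\nu$. By the proposition and universal coefficients, $\lambda^{\nu-1}:H[\lambda^\nu]\to H[\lambda]$ is surjective. This map is zero for large $\nu$, so $H[\lambda]=0$.

Let $P$ be the Deligne complex shifted by $d-h$. Let $i$ be the inclusion of $Y^k$, of dimension $e$, with $k\geq1$. Then $i^*P$ lies in degrees $\le-e-1$. Also $i^!P$ lies in degrees $\ge-e+1$, and its stalk in degree $-e+1$ is the torsion free module $H$. So $P$ satisfies the conditions that characterize the intermediate extension, for both $p$ and $p+$. ∎

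## 2. On the local model

### 2.1. Reminders

We use v-stacks over $\overline{\mathbb F}_q$ and étale sheaves with $l$-power torsion coefficients $\Lambda$, as in [S] and [FS]. *Smooth* means separated, representable in locally spatial diamonds and cohomologically smooth. Smooth pullback commutes with $Rj_*$ [S, 23.16], hence with Deligne complexes. We compute $R\Gamma_c$ after base change to an algebraically closed perfectoid field $C$.

Let $\mathcal E_n=\mathcal O(1/n)$ on the Fargues–Fontaine curve of $K$. Its automorphism group is $D_n^\times$. Put
$$V_n=H^0(\mathcal E_n),\qquad V_n^\vee=\mathrm{Ext}^1(\mathcal E_n,\mathcal O).$$
Then $V_n=\mathrm{Spd}\,\overline{\mathbb F}_q[[x^{1/p^\infty}]]$ is the universal cover of $H_n$, and over $C$ it is an open disc. A superscript $\circ$ removes the origin. We quote three results.

- **(a)** For a family of bundles, $H^0$ is smooth over the base if the slopes are positive, and $H^1$ is smooth if they are negative [FS, II.3.5].
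- **(b)** For a family of bundles $\mathcal K$, the space of subbundles $\mathcal K'$ such that $\mathcal Hom(\mathcal K',\mathcal K/\mathcal K')$ has positive slopes is smooth over the base [FS, IV.4.2].
- **(c)** Over a perfectoid field, $V_n^k\smallsetminus0$ has two ends, the origin and the boundary. For a complex defined over $\overline{\mathbb F}_q$, the cohomology with compact support at exactly one end is zero [FS, IV.5.3].

By stability, a nonzero section of $\mathcal E_{n+1}$ spans a subbundle. The quotient has degree one and positive slopes, so it is $\mathcal E_n$. Conversely, a nonsplit extension of $\mathcal E_n$ by $\mathcal O$ has positive slopes, so it is $\mathcal E_{n+1}$. Thus
$$[V_{n+1}^\circ/D_{n+1}^\times]\simeq[V_n^{\vee\circ}/D_n^\times].\tag{2}$$

We often take coinvariants under a unipotent $p$-adic group, possibly twisted by a character. They are filtered colimits of direct summands. So they are exact, and they commute with pullback and with $Rf_!$.

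### 2.2. The complexes $P_k$

Put
$$\mathcal S_k=[V_n^k/GL_k(K)\times D_n^\times],\qquad \mathcal S_k^\square=[V_n^k/GL_k(K)].$$
The stack $\mathcal S_k$ classifies maps $x:\mathbb V\to\mathcal E$, where $\mathbb V$ is a form of $\mathcal O^k$ and $\mathcal E$ is a form of $\mathcal E_n$. Stratify it by the dimension of the kernel of $x:K^k\to V_n$.

On the open stratum, $\operatorname{coker}x$ is a form of $\mathcal E_h$, so $\Gamma\otimes\Lambda$ defines a local system there. Let $P_k$ be its Deligne complex, and let $\mathrm{Lk}_k(\Lambda)$ be its link at the origin. This link is a complex of smooth representations of $GL_k(K)\times D_n^\times$.

**2.2.1. Lemma.** *Let $\mathcal B$ be a complex on the complement of the origin in $\mathcal S_k$ or $\mathcal S_k^\square$. The stalk of $Rj_{k*}\mathcal B$ at the origin is $R\Gamma_c(V_n^k\smallsetminus0,\mathcal B)[1]$.*

*Proof.* We must show that $R\Gamma_c(V_n^k,Rj_{k*}\mathcal B)=0$. Without a group action this is (c), after the smooth base change to $\overline{\mathbb F}_q((t))$. In general, étale base change lets us replace the group by an open pro-$p$ subgroup. Let $\pi$ be the quotient map by that subgroup. Then $\mathcal B$ is a direct summand of $\pi_*\pi^*\mathcal B$. The functor $\pi_*=\pi_!$ commutes with $Rj_{k*}$ and with compactly supported pushforward, so the claim follows from the first case. ∎

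**2.2.2. Lemma.**

1. *Consider the stack of pairs $(x,\ell)$, where $x\in\mathcal S_k$ and $\ell\subset\mathbb V$ is a $K$-line on which $x$ is nonzero. On it, the pullback of $P_k$ is the pullback of $P_{k-1}$ under $(x,\ell)\mapsto(\mathbb V/\ell\to\mathcal E/x(\ell))$.*
2. *The formation of $P_k$ and $\mathrm{Lk}_k$ commutes with pullback to $\mathcal S_k^\square$, and with flat extension of $\Lambda$.*

*Proof.* Let $\mathcal T$ classify bundles $\tilde{\mathcal E}$ with two subbundles $\mathbb V$ and $\mathbb V'$, forms of $\mathcal O^k$ and $\mathcal O^{k-1}$. We require that $\mathcal E=\tilde{\mathcal E}/\mathbb V'$ and $\mathcal E'=\tilde{\mathcal E}/\mathbb V$ be forms of $\mathcal E_n$ and $\mathcal E_{n-1}$. The maps $\mathbb V\to\mathcal E$ and $\mathbb V'\to\mathcal E'$ give projections to $\mathcal S_k$ and $\mathcal S_{k-1}$. These two maps have the same kernel and cokernel. So the strata and local systems pulled back from the two sides agree.

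We show that both projections commute with $Rj_*$. Cover $\mathcal T$ by the spaces $\tilde{\mathcal T}$ of surjections $\mathcal G=\mathcal O(-1)^c\to\tilde{\mathcal E}$, for varying $c$. This cover is smooth by (a). It suffices to prove that $\tilde{\mathcal T}$ is smooth over $\mathcal S_k$; the argument for $\mathcal S_{k-1}$ is symmetric.

Over $\mathcal S_k$, first choose the surjection $\mathcal G\to\mathcal E$. This is a smooth choice by (a). The remaining datum is the subbundle
$$\mathcal K'=\ker(\mathcal G\oplus\mathbb V\to\tilde{\mathcal E})\quad\text{of}\quad\mathcal K=\ker(\mathcal G\oplus\mathbb V\to\mathcal E),$$
subject to open conditions. The quotient $\mathcal K/\mathcal K'=\mathbb V'$ has slope zero. The bundle $\mathcal K'$ injects into $\mathcal G$, so its slopes are negative. Hence (b) applies.

It follows that $P_k$ and $P_{k-1}$ both pull back to the Deligne complex of $\mathcal T$. A pair $(x,\ell)$ defines a point of $\mathcal T$: take $\mathbb V'=\mathbb V/\ell$ and $\tilde{\mathcal E}=\mathcal E\oplus\mathbb V'$, and embed $\mathbb V$ by $v\mapsto(x(v),-\bar v)$. This proves part 1. It also shows that $\mathcal T$ covers the complement of the origin in $\mathcal S_k$.

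For part 2, put $\mathcal T^\square=\mathcal T\times_{\mathcal S_k}\mathcal S_k^\square$. Over $\mathcal S_{k-1}$, a point of $\mathcal T^\square$ is given by two choices, subject to open conditions. The first is an extension $\tilde{\mathcal E}$ of $\mathcal E_n$ by $\mathbb V'$. The second is an extension of $\mathbb V'\to\mathcal E'$ to $\tilde{\mathcal E}$; these form a torsor under $\mathrm{Hom}(\mathcal E_n,\mathcal E')$. Both choices are smooth by (a).

So the Deligne complex of $\mathcal T^\square$ is the pullback of $P_{k-1}$, hence of $P_k$. By base change of the cover $\tilde{\mathcal T}$, it is also the pullback of the Deligne complex of $\mathcal S_k^\square$. This gives the first assertion away from the origin, and Lemma 2.2.1 gives it at the origin. The second assertion follows by induction on $k$ from part 1 and Lemma 2.2.1. ∎

### 2.3. Comparison with the Shimura variety

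Let $\mathfrak K_m=1+\varpi^mM_k(\mathcal O_K)$, a pro-$p$ group.

**2.3.1. Proposition.** *For $z\in Y^k$ and $\Lambda=\mathbb O/\lambda^\nu$, we have $\mathrm{Lk}_z(\Lambda)\simeq\mathrm{Lk}_k(\Lambda)^{\mathfrak K_m}$, compatibly in $\nu$.*

*Proof.* Put $Z_m=\mathrm{Spd}\,R_{k,m}$. Direct images of constructible complexes commute with extension of scalars to $\overline{\mathbb F}_q((t))$ and with analytification [H, 3.8.1]. By (1), the tube of $z$ in the analytification of $Y$ is smooth over $Z_m$. Its strata and local system come from $Z_m$. So $\mathrm{Lk}_z$ may be computed on $Z_m$.

By [W, §2], the Lubin–Tate space of infinite level is the fibre product of the $n$-th power of the universal cover of $H_n$ with the tower of height one, along the determinant map. The determinant vanishes when one of its arguments does. Hence $\varprojlim_mZ_m=V_n^k$.

At a geometric point, $x$ maps $\mathcal O_K^k$ onto the Tate module. So the two stratifications agree, and $\mathfrak K_m$ is transitive on the fibres over $Z_m$. The map $[V_n^k/\mathfrak K_m]\to Z_m$ is therefore an isomorphism on the open stratum. On stalks, its direct image takes invariants under the stabilizers, which are pro-$p$. This direct image is thus exact and commutes with Deligne complexes. By Lemma 2.2.2, it only remains to identify the two local systems.

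Let $\mathrm{Spa}(R,R^+)$ map to the open stratum of $V_n^k$, and let $G$ be the resulting Barsotti–Tate module over $R^+$. Let $(M,\varphi)$ be its covariant Dieudonné module over $W_{\mathcal O_K}(R^+)$, normalized so that the Tate module is $M^{\varphi=1}$ ([La], [FF, Ch. 4]). By rigidity of quasi-isogenies, $M$ defines the bundle $\mathcal E_n$, and $x$ comes from a map $W_{\mathcal O_K}(R^+)^k\to M$.

Over $W_{\mathcal O_K}(R)$, this map is the inclusion of the étale part. Its cokernel is the Dieudonné module of the connected part $G_R^0$. The integral Robba ring $\tilde{\mathcal R}^{\rm int}$ is henselian along $\varpi$, with completion $W_{\mathcal O_K}(R)$. So the map already has a projective cokernel $M'$ over $\tilde{\mathcal R}^{\rm int}$, and $M'$ defines the bundle $\operatorname{coker}x$.

Since $G_R^0$ has dimension one and height $h$, the operator $\varpi\varphi^h$ is bijective on $M'$. Completion is fully faithful on finite projective $\tilde{\mathcal R}^{\rm int}$-modules with such an operator [KL, 8.5.3]. So each isomorphism $G_R^0\simeq H_h$ induces an isomorphism $\operatorname{coker}x\simeq\mathcal E_h$, equivariantly for $\mathcal O_{D_h}^\times$. This identifies the local systems. ∎

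## 3. On the links

From now on $\Lambda$ is one of the rings $\Lambda_\nu=\mathbb O^{\rm nr}/\lambda^\nu$, so that $\Lambda_1=\overline{\mathbb F}_l$. Fix a nontrivial smooth character $\psi:K\to(\mathbb O^{\rm nr})^\times$.

### 3.1. The Fourier transform

Sheaves on $[V_n^\circ/D_n^\times]$ are smooth representations of its fundamental group $G_n$. This group is an extension
$$1\to I_n\to G_n\to D_n^\times\to1,$$
where $I_n$ is the absolute Galois group of $\overline{\mathbb F}_q((x))$. Call a representation $M$ *constant* if $I_n$ acts trivially. By (c),
$$R\Gamma_c(V_n^\circ,M)=R\Gamma(I_n,M)[-1].\tag{3}$$

The lifts of a section of $\mathcal E_n$ to an extension of $\mathcal E_n$ by $\mathcal O$ form a $K$-torsor on $V_n\times V_n^\vee$. Through $\psi$, it defines a sheaf $\mathcal L_\psi$ of rank one. Put
$$\mathrm{FT}(\mathcal B)=R\mathrm{pr}_{2!}(\mathrm{pr}_1^*\mathcal B\otimes\mathcal L_\psi),$$
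and define $\mathrm{FT}'$ in the other direction using $\psi^{-1}$. Fourier inversion [AL, §3] says that, on $D_n^\times$-equivariant complexes, both composites are the shift $[-2]$ up to twist by a character. In particular, constant complexes are exchanged with complexes supported at the origin.

Write $M_!$ for the extension by zero of $M$ across the origin.

**3.1.1. Proposition.**

1. *On $V_n^{\vee\circ}$, the complex $\mathrm{FT}(M_!)$ is a sheaf $\mathcal FM$ placed in degree one. By (2), $\mathcal F$ is thus an exact functor from representations of $G_n$ to representations of $G_{n+1}$. If $M$ is constant, $\mathcal FM$ is the pullback of $M$ to $[V_n^{\vee\circ}/D_n^\times]$.*
2. *Let $M$ be irreducible over $\overline{\mathbb F}_l$. Then either $M$ is constant or $R\Gamma_c(V_n^\circ,M)=0$. In both cases $\mathcal FM$ is irreducible.*

*Proof.* We prove the concentration in degree one for both $\mathrm{FT}$ and $\mathrm{FT}'$. By dévissage we may take $\Lambda=\overline{\mathbb F}_l$. Let $U$ be $V_n^\circ$ or $V_n^{\vee\circ}$ over $C$. It is smooth of dimension one, connected and not proper. Let $e$ be a nonzero point of the dual space, and let $\mathcal L_e$ be the corresponding restriction of $\mathcal L_\psi$.

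By inversion, $\mathcal L_e$ has no compactly supported cohomology on $U\cup\{0\}$. Hence $R\Gamma_c(U,\mathcal L_e)=\Lambda[-1]$, which settles the constant case. It also shows that $\mathcal L_e$ is nontrivial on $U$. Since $\mathcal L_e^{\otimes c}=\mathcal L_{ce}$, it has infinite order there.

On $U$, the monodromy of an equivariant sheaf factors through a compact group. For $V_n^\circ$ this group is $I_n$. For $V_n^{\vee\circ}$ it is the preimage in $G_{n+1}$ of $SL_1(D_{n+1})$, because the extension has fixed determinant. Passing to a filtered colimit, we may assume that $M$ has finite rank and finite monodromy on $U$.

Then $H^0_c(U,M\otimes\mathcal L_e)=0$, since $U$ is connected and not proper. By duality, the cohomology vanishes above degree two, and $H^2_c$ is dual to $\mathrm{Hom}(M,\mathcal L_e^{-1})$. This group is zero because $\mathcal L_e$ has infinite order. Part 1 follows, and we also obtain an exact functor $\mathcal F'$ in the other direction.

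For part 2, suppose first that $M$ is constant. Then $\mathcal FM$ is irreducible because $V_n^{\vee\circ}$ is connected.

Otherwise $M^{I_n}=0$, as $I_n$ is normal. The group $I_n$ is an extension of $\mathbb Z_l$ by a group $I'$ of order prime to $l$. A pro-$l$ group has nonzero invariants in every nonzero smooth representation modulo $l$, so $M^{I'}=0$. Thus (3) vanishes.

It follows that $\mathrm{FT}(M_!)=(\mathcal FM)_![-1]$, so $\mathcal F'\mathcal FM$ is a twist of $M$. Moreover $\mathcal F'$ kills no nonzero object: if $\mathcal F'M'=0$, then $M'_!$ is constant by inversion, hence zero. As $\mathcal F'$ is exact, $\mathcal FM$ is irreducible. ∎

**3.1.2. Notation.** View $\bar\rho$ as a constant representation of $G_h$, and put $M_k=\mathcal F^k\bar\rho$. Each $M_k$ is irreducible. Let $0=k_0<k_1<\cdots$ be the integers $k$ for which $M_k$ is constant, followed by $\infty$ if the list is finite. For these integers, $M_k$ is an irreducible representation of $D_n^\times$, so it has finite dimension. Put $\gamma=k_1$.

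**3.1.3. Lemma.** *If $M_k$ is constant, so is $\mathcal F^k(\Gamma\otimes\Lambda_\nu)$ for every $\nu$.*

*Proof.* By exactness of $\mathcal F$, these modules are the reductions of a $G_n$-lattice $\mathbb M$ with residual representation $M_k$. The wild inertia acts trivially on $\mathbb M$, since it is pro-$p$ and acts trivially on $M_k$.

An element of $\mathcal O_{D_n}^\times$ multiplies $x$, to first order, by its image in $\mathbb F_{q^n}^\times$. A suitable uniformizer of $D_n$ acts by $x\mapsto x^q$. Now consider the action of $G_n$ on the roots of $x$ of order prime to $p$. It shows that, modulo wild inertia, $G_n$ is an extension of $\Theta\rtimes\mathbb Z$ by $U^1=1+\mathfrak p_{D_n}$. Here $\Theta$ is procyclic, its quotient by the image of $I_n$ is $\mathbb F_{q^n}^\times$, and a generator of $\mathbb Z$ acts on it by the $q$-th power.

Enlarge the coefficients and choose an irreducible constituent $\zeta$ of $\mathbb M|_{U^1}$. Let $\tilde\zeta$, $f'$ and $d'$ be as in A.2. By Clifford theory, $\mathbb M$ is induced from $\tilde\zeta\otimes\Xi$, where $\Xi$ is a lattice with irreducible reduction for a group $\Theta'\rtimes\phi^{\mathbb Z}$. Here $\Theta'\subset\Theta$ is the preimage of $\mathbb F_{q^{f'd'}}^\times$, and $\phi$ acts by the $q^{f'}$-th power.

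The reduction of $\Xi$ factors through $\mathbb F_{q^{f'd'}}^\times\rtimes\phi^{\mathbb Z}$, so the rank of $\Xi$ divides $d'$. In characteristic zero, $\Xi|_{\Theta'}$ is a sum of characters $\theta$. They form one $\phi$-orbit, whose size divides that rank. Hence $\theta^{q^{f'd'}-1}=1$. So $\theta$ is trivial on the subgroup of index $q^{f'd'}-1$ of $\Theta'$, which is the image of $I_n$. ∎

### 3.2. Whittaker sheaves

We use the functors $\Delta_b,\Phi_b,\Delta'_b$ of A.1, always with $a=k-b$. Write $V=V_n$, and write $x_1,\dots,x_k$ for the coordinates on $V^k$. For a $GL_k(K)$-equivariant complex $\mathcal A$ on $V^k$, consider the following condition.

**(U)** At each geometric point $x$, with kernel $W\subset K^k$, the unipotent group $\mathrm{Hom}(K^k/W,W)$ acts trivially on $H^*(\mathcal A_x)$.

Define a complex on $V$ by
$$\mathcal W_b(\mathcal A)=\Delta_b\,Rx_{a+1,!}\big(\mathcal A|_{x_1=\dots=x_a=0}\big).$$

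**3.2.1. Lemma.** *If $\mathcal A$ satisfies* (U)*, then*
$$\Phi_bR\Gamma_c(\{x_1=\dots=x_{a+1}=0\},\mathcal A)=\Phi_b\mathcal A_0,\qquad \mathcal W_b(\mathcal A)_0=\Delta_b\mathcal A_0,\tag{4}$$
$$\Delta'_bR\Gamma_c(\{x_1=0\},\mathcal A)=R\Gamma_c\big(V^{k-b},\Delta'_b(\mathcal A|_{x_1=\dots=x_b=0})\big).\tag{5}$$

*Proof.* The $i$-th row of $N$ acts trivially on the locus $x_1=\dots=x_i=0\ne x_{i+1}$. At a point of this locus, choose a linear form $\mu$ on $K^k/W$ with $\mu(e_{i+1})=1$. For $c\in K$, the element $1+c\,e_i\otimes\mu$ lies in that row. It acts trivially on the stalk by (U), and its $(i,i+1)$ entry is $c$. So the coinvariants of $\mathcal A$ under this row, for the character $\psi(u_{i,i+1})$, vanish on the locus. Discarding these loci for $a<i<k$ gives (4). Discarding them for $1\le i<b$ gives (5). ∎

**3.2.2. Lemma.** *Suppose that $P_k$ satisfies* (U)*. Identify $[V_n^\circ/D_n^\times]$ with $[V_{n-1}^{\vee\circ}/D_{n-1}^\times]$. On this stack, $GL_a(K)$-equivariantly,*

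- *$\mathcal W_1(P_k)$ is the pullback of the stalk $(P_{k-1})_0$;*
- *$\mathcal W_b(P_k)=\mathrm{FT}\big(\mathcal W_{b-1}(P_{k-1})\big)$ for $b\ge2$.*

*Proof.* Work on the locus $x_1=\dots=x_a=0\ne x_{a+1}$. The subgroups $\mathrm{Hom}(K^k/K^a,K^a)$ and $\mathrm{Hom}(K^k/K^{a+1},K^a)$ of $N_b$ fix each point of it. They have the same image in $GL(W)$, because $W\cap K^{a+1}=K^a$. By (U), we may therefore replace $N_b$ by $N_{b-1}$.

The group $N_{b-1}$ fixes $e_{a+1}$. By Lemma 2.2.2, $P_k$ is equivariantly the pullback of $P_{k-1}$ under division by $x_{a+1}$. This settles the case $b=1$.

Let $b\ge2$. Row $a+1$ is a normal subgroup $K^{b-1}$ of $N_{b-1}$, and division by $x_{a+1}$ makes $V_n^{b-1}\to V_{n-1}^{b-1}$ a torsor under it. Pushing forward along this torsor and taking twisted coinvariants gives $P_{k-1}\otimes\mathcal L_\psi(\bar x_{a+2})$. The remaining pushforward and coinvariants are those that define $\mathrm{FT}(\mathcal W_{b-1}(P_{k-1}))$. ∎

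### 3.3. A Gysin estimate

In §3.3 and §3.4 we take $\Lambda=\overline{\mathbb F}_l$. Call a representation of $GL_k(K)$ *uniform* if its degenerate Whittaker modules vanish for all compositions other than $(\gamma,\dots,\gamma)$. For $k=0$ there is no condition. Call $\mathcal A$ *uniform* if it satisfies (U) and each $H^*(\mathcal A_x)$ is a uniform representation of $GL(W)$.

Work over $C$, and let $\mathrm{pr}:V^k\to V^a$ be the projection to the first $a$ coordinates. For $b\ne\gamma$, put
$$\mathcal C_b(\mathcal A)=\Delta_bR\mathrm{pr}_!\mathcal A.$$
For $b=\gamma$, pull back the class of the origin in $H^2_{\{0\}}(V,\Lambda)$ along $x_{a+1}$. This gives a Gysin map, and we put
$$\mathcal C_\gamma(\mathcal A)=\mathrm{cone}\Big(\Phi_\gamma R\mathrm{pr}_!(\mathcal A|_{x_{a+1}=0})[-2]\longrightarrow\Delta_\gamma R\mathrm{pr}_!\mathcal A\Big).$$
These are complexes on $V^a$. For uniform $\mathcal A$ we have $\Phi_\gamma\mathcal A_0=\Delta_\gamma\mathcal A_0$, so (4) gives their stalks at the origin:
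$$\mathcal C_b(\mathcal A)_0=\begin{cases}R\Gamma_c(V,\mathcal W_b(\mathcal A))&b\ne\gamma,\\ \mathrm{cone}\big(\mathcal W_\gamma(\mathcal A)_0[-2]\to R\Gamma_c(V,\mathcal W_\gamma(\mathcal A))\big)&b=\gamma.\end{cases}\tag{6}$$
The last cone vanishes when $\mathcal W_\gamma(\mathcal A)$ is constant.

**3.3.1. Lemma.** *Let $\mathcal A$ be uniform. Suppose that each $\mathcal C_b(\mathcal A)$ is supported at the origin and lies in degrees $\ge\delta$. Suppose also that $\mathcal A_0$ lies in degrees $\ge\delta-2k/\gamma$. Then $R\Gamma_c(V^k,\mathcal A)$ lies in degrees $\ge\delta$. If moreover $\mathcal A_0=0$, then restriction gives isomorphisms*
$$\Delta_bH^\delta_c(V^k,\mathcal A)\simeq H_c^\delta(V^\circ,\mathcal W_b(\mathcal A)).$$

*Proof.* We use induction on $k$, with $V$ fixed. The case $k=0$ is trivial. For $b\ne\gamma$ we have $\Delta_bR\Gamma_c(V^k,\mathcal A)=\mathcal C_b(\mathcal A)_0$. Derivatives detect vanishing, so only $b=\gamma\le k$ remains. There we have a triangle
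$$\Phi_\gamma R\Gamma_c(\{x_{a+1}=0\},\mathcal A)[-2]\to\Delta_\gamma R\Gamma_c(V^k,\mathcal A)\to\mathcal C_\gamma(\mathcal A)_0 .\tag{7}$$

Put $\mathcal A'=\Delta'_\gamma(\mathcal A|_{x_1=\dots=x_\gamma=0})$, a uniform complex on $V^{k-\gamma}$. Each $\mathcal C_b(\mathcal A')$ is obtained from $\mathcal C_b(\mathcal A)$ by restricting to $x_1=\dots=x_\gamma=0$ and taking coinvariants under the first $\gamma$ rows. So it is supported at the origin and lies in degrees $\ge\delta$. By induction, $R\Gamma_c(V^{k-\gamma},\mathcal A')$ lies in degrees $\ge\delta-2$, and in degrees $\ge\delta$ if $\mathcal A_0=0$.

By (5) and uniformity, this complex is the only derivative $\Delta'_b$ of $R\Gamma_c(\{x_1=0\},\mathcal A)$ that can be nonzero. So the same bounds hold for the hyperplane $x_1=0$, and for its translate $x_{a+1}=0$. Thus the first term of (7) lies in degrees $\ge\delta$, and in degrees $\ge\delta+2$ if $\mathcal A_0=0$. Both claims follow, using (6). ∎

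### 3.4. The links modulo $l$

Put $A_0=\overline{\mathbb F}_l$, so that $P_0=A_0\otimes M_0$.

**3.4.1. Proposition.** *Let $k_{r-1}<k\le k_r$, and put $\beta=k-k_{r-1}$.*

1. *For $b\ne\beta$ we have $\mathcal W_b(P_k)=0$. On $V^\circ$, the complex $\mathcal W_\beta(P_k)$ is $A_{r-1}\otimes M_k$, placed in degree $k-r$.*
2. *If $k<k_r$, then $\mathrm{Lk}_k=0$.*
3. *If $k=k_r$, then $k=r\gamma$ and $\mathcal W_\beta(P_k)$ is constant on $V$. In degrees $<k+r-1$, the only cohomology of $\mathrm{Lk}_k$ is $H^{k-r}=A_r\otimes M_k$, where $A_r$ is a nonzero uniform representation of $GL_k(K)$.*
4. *All the $\mathcal C_b(P_k)$ vanish.*

*Proof.* We use induction on $k$. Let $\mathcal A^\circ=j_{k!}j_k^*P_k$. By Lemma 2.2.1, $\mathrm{Lk}_k=R\Gamma_c(V^k,\mathcal A^\circ)[1]$.

*Step 1: $\mathcal A^\circ$ is uniform.* Let $x\ne0$ have kernel $W$ of dimension $w$. Divide by a complement of $W$, using Lemma 2.2.2. This identifies the stalk at $x$ with $(P_w)_0$, equivariantly for $GL(W)$. By induction, its cohomology is zero or some $A_i\otimes M_w$, so it is uniform.

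The diagonal $K^\times\subset GL_w(K)\times D_{h+w}^\times$ acts on $P_w$ by the central character of $\bar\rho$. The centre of $D_{h+w}^\times$ acts on $M_w$ by scalars. Hence the centre of $GL(W)$ acts by scalars on the cohomology of the stalk. This centre contracts $\mathrm{Hom}(K^k/W,W)$ by conjugation, and the action is smooth. So (U) holds.

*Step 2: the Whittaker sheaves on $V^\circ$.* Apply Lemma 3.2.2.

Suppose that $k-1=k_{r-1}$. Then the Whittaker sheaves of $P_{k-1}$ are constant, so their transforms vanish off the origin. Only $\mathcal W_1$ survives, and it is $A_{r-1}\otimes\mathcal FM_{k-1}$ in degree $k-r$.

Otherwise $(P_{k-1})_0=0$. By (4), the only nonzero Whittaker sheaf of $P_{k-1}$ is $(A_{r-1}\otimes M_{k-1})_!$, in degree $k-1-r$, and Proposition 3.1.1 applies.

In both cases, part 1 holds over $V^\circ$.

*Step 3: the $\mathcal C_b(P_k)$ vanish off the origin.* Let $y\in V^a$ be nonzero. By equivariance we may assume $y_1\ne0$. Division by $y_1$ makes the fibre $V_n^b$ of $\mathrm{pr}$ a torsor over $V_{n-1}^b$, under the first row of $N_b$. By Lemma 2.2.2, taking coinvariants under this row gives
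$$\mathcal C_b(P_k)_y\simeq\mathcal C_b(P_{k-1})_{\bar y}=0.$$
For $b=\gamma$, this uses that the two Gysin maps agree up to a nonzero scalar. That follows from the projection formula, since the coinvariant map $H^2_c(V_n)\to H^2_c(V_{n-1})$ is a surjection between lines.

*Step 4: the case $k<k_r$.* Here $R\Gamma_c(V^\circ,M_k)=0$. By (6), all the $\mathcal C_b(\mathcal A^\circ)$ vanish. Lemma 3.3.1, applied for every $\delta$, gives $\mathrm{Lk}_k=0$. So $P_k=\mathcal A^\circ$, and all the claims follow.

*Step 5: the lowest degree when $k=k_r$.* By (3) and (6), Lemma 3.3.1 applies to $\mathcal A^\circ$ with $\delta=k-r+1$. So $\mathrm{Lk}_k$ lies in degrees $\ge k-r$, and $\Pi=H^{k-r}\mathrm{Lk}_k$ satisfies
$$\Delta_b\Pi=0\quad(b\ne\beta),\qquad\Delta_\beta\Pi\xrightarrow{\ \sim\ }H^1_c(V^\circ,A_{r-1}\otimes M_k)=A_{r-1}\otimes M_k.\tag{8}$$
The annihilator of $M_k$ in $\overline{\mathbb F}_l[D_n^\times]$ kills all derivatives of $\Pi$, hence kills $\Pi$. So $\Pi=A_r\otimes M_k$ with $A_r\ne0$.

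The only nonzero degenerate Whittaker module of $\Pi$ has type $(\gamma,\dots,\gamma,\beta)$. If $r=1$, then $\beta=\gamma$ by definition. If $r\ge2$, Lemma A.1.1 gives $\beta=\gamma$. Thus $k=r\gamma$ and $A_r$ is uniform.

*Step 6: the higher degrees.* Let $\mathcal A$ be the fibre of the map from $Rj_{k*}j_k^*P_k$ to the complex $\tau_{>k-r}\mathrm{Lk}_k$ placed at the origin. Its stalk at the origin is $\Pi[r-k]$, so $\mathcal A$ is uniform. By (4), $\mathcal W_b(\mathcal A)=0$ for $b\ne\gamma$.

The complex $\mathcal W_\gamma(\mathcal A)$ is a sheaf in degree $k-r$, constant on $V^\circ$. The boundary map from its stalk at $0$ to $H^1_c(V^\circ)$ is its specialization map. This map is the isomorphism (8). So $\mathcal W_\gamma(\mathcal A)$ is constant on $V$.

By (6) and Step 3, all the $\mathcal C_b(\mathcal A)$ vanish. Lemma 3.3.1 now applies with $\delta=k+r$. It shows that
$$R\Gamma_c(V^k,\mathcal A)=(\tau_{>k-r}\mathrm{Lk}_k)[-1]$$
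lies in degrees $\ge k+r$. This is the vanishing in part 3. In particular $\tau_{\le k-r}\mathrm{Lk}_k=\tau_{\le k-1}\mathrm{Lk}_k$. Hence $\mathcal A=P_k$, and the remaining claims follow. ∎

### 3.5. Proof of Proposition 1.3.2

We use Proposition 2.3.1, the exactness of $\mathfrak K_m$-invariants, and flat extension of coefficients. It then suffices to show that
$$H^{k-1}\mathrm{Lk}_k(\Lambda_\nu)\to H^{k-1}\mathrm{Lk}_k(\Lambda_1)$$
is surjective. By Proposition 3.4.1, the target is zero unless $k=\gamma$. In that case its only nonzero derivative is $\Delta_\gamma$. So we may check surjectivity after applying $\Delta_\gamma$.

For $k<\gamma$ the links vanish over $\Lambda_1$. By dévissage and induction on $k$, they vanish over $\Lambda_\nu$. So for $k<\gamma$ the complex $P_k$ is the extension by zero from the open stratum, and the same holds for $P_\gamma$ away from the origin. Condition (U) is then trivial, and Lemma 3.2.2 gives
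$$\mathcal W_\gamma(P_\gamma)|_{V^\circ}=\mathcal F^\gamma(\Gamma\otimes\Lambda_\nu)[1-\gamma].$$
By Lemma 2.2.1, formulas (4) and (3), and Lemma 3.1.3,
$$\Delta_\gamma H^{\gamma-1}\mathrm{Lk}_\gamma(\Lambda_\nu)=\mathcal F^\gamma(\Gamma\otimes\Lambda_\nu)^{I_n}=\mathcal F^\gamma(\Gamma\otimes\Lambda_\nu).$$
This surjects onto $\mathcal F^\gamma(\Gamma\otimes\Lambda_1)$ because $\mathcal F$ is exact. Proposition 1.3.2 and Theorem 1.3.1 are proved. ∎

*Remark.* The proof also shows that each stalk of the integral intermediate extension is free and lies in a single degree.

## 4. Intermediate extensions: the case of good reduction

At level $m=0$ the local system is still defined, but the level group is no longer pro-$p$. This complement is the only place where a result of [B1] is used.

**4.1. Proposition.** *Let $m=0$, and let $\pi_v$ have supercuspidal reduction. The two intermediate extensions differ if and only if $h<d$ and $\pi_v$ is a ramified character with unramified reduction.*

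*Proof.* We may assume $h<d$.

Suppose first that $\rho$ is trivial on $1+\mathfrak p_{D_h}$. The boundary is the smooth divisor cut out by the Hasse invariant. The local system comes from the torsor of $(q^h-1)$-th roots of that invariant. So the two extensions agree exactly when the coinvariants of $\Gamma$ under $\mathbb F_{q^h}^\times$ are torsion free. If $\bar\rho$ is nontrivial on this group, they vanish, by irreducibility. Otherwise $\bar\rho$ has dimension one, so $\pi_v$ is a character with unramified reduction. The coinvariants then have torsion exactly when $\pi_v$ is ramified.

In the remaining case, $\pi_v$ has positive depth [SZ]. Write $j=j^{\ge h}$ and $\mathcal L=\mathcal L_\Gamma(\pi_v,t)[d-h]$. Over $\overline{\mathbb Q}_l$ and at level one, the constituents of $j_!\mathcal L$ other than $j_{!*}\mathcal L$ have multiplicity spaces $\mathrm{St}_r(\pi_v)^{\mathfrak K_1}$ with $r\ge1$ ([B1], recalled in [B3, §5]). These spaces are zero.

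Since $j$ is affine, the kernel of $j_!\mathcal L\to{}^pj_{!*}\mathcal L$ is torsion free, so it vanishes. Dually, ${}^{p+}j_{!*}\mathcal L=Rj_*\mathcal L$. Theorem 1.3.1 then gives $j_!\mathcal L=Rj_*\mathcal L$ at level one.

The map from $Y$ at level one to $X^{\ge h}$ at level zero is finite. On the open stratum it is a Galois cover, up to a universal homeomorphism. By Hochschild–Serre, $j_!\mathcal L=Rj_*\mathcal L$ also holds at level zero. ∎

## Appendix A. Reminders on representations

### A.1. Of $GL_k(K)$

Let $N$ be the group of upper unitriangular matrices. It acts on $V^k$ by $x_i\mapsto x_i+\sum_{i'<i}u_{i'i}x_{i'}$. Let $N_b$ be the subgroup whose off-diagonal entries lie in the last $b$ columns. Let $1\le b\le k$ and $a=k-b$.

- $\Delta_b$ and $\Phi_b$ are the coinvariants under $N_b$ and $N_{b-1}$ respectively, for the character $\psi(u_{a+1,a+2}+\dots+u_{k-1,k})$.
- $\Delta'_b$ and $\Phi'_b$ are the coinvariants under the first $b$ and the first $b-1$ rows respectively, for the character $\psi(u_{12}+\dots+u_{b-1,b})$. They are defined on smooth representations of the stabilizer of $e_1$.

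These are the unnormalized Bernstein–Zelevinsky functors ([BZ, §3], [V, III.1]). They are exact. If $\Delta_{b'}\Pi=0$ for all $b'>b$, then $\Phi_b\Pi=\Delta_b\Pi$. In particular, a representation whose derivatives $\Delta_b$ all vanish is zero. The same holds with primes.

Iterating either kind of derivative gives the degenerate Whittaker modules, which are indexed by the compositions of $k$. The functor $\Delta_b$ removes a last part equal to $b$, and $\Delta'_b$ removes a first part equal to $b$.

**A.1.1. Lemma.** *Let $\Pi\ne0$ be a smooth $\overline{\mathbb F}_l$-representation of $GL_k(K)$. The largest $b$ with $\Delta_b\Pi\ne0$ equals the largest $b$ with $\Delta'_b\Pi\ne0$.*

*Proof.* It suffices to show that $\Phi_b\Pi\simeq\Phi'_b\Pi$. This is the classical exchange of roots, going back to Jacquet, Piatetski-Shapiro and Shalika.

Write $K^k=Q\oplus Kf_1\oplus\dots\oplus Kf_b$. Let $U_i$ be the unipotent radical with successive blocks
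$$f_1,\ \dots,\ f_{i-1},\ Kf_i\oplus Q,\ f_{i+1},\ \dots,\ f_b .$$
Give it the character obtained by applying $\psi$ to the sum of the $(f_c,f_{c+1})$ entries. Then $U_1$ defines $\Phi_b$, and $U_b$ defines $\Phi'_b$.

The groups $U_i$ and $U_{i+1}$ are generated by their intersection together with $\mathrm{Hom}(Kf_{i+1},Q)$ and $\mathrm{Hom}(Q,Kf_i)$ respectively. On the twisted coinvariants under the intersection, these last two groups act as complementary Lagrangians of a Heisenberg group with central character $\psi$. By the Stone–von Neumann theorem, their coinvariants are isomorphic. ∎

### A.2. Of $D_n^\times$

Let $\zeta$ be an irreducible smooth $\overline{\mathbb Q}_l$-representation of $U^1=1+\mathfrak p_{D_n}$, and let $N_\zeta$ be its normalizer in $D_n^\times$. By [Br] (see [D, §2.3]), $\zeta$ extends to a representation $\tilde\zeta$ of $N_\zeta$ with finite image. Moreover there are integers $f'$ and $d'$, with $f'd'$ dividing $n$, such that
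$$N_\zeta/U^1=\mathbb F_{q^{f'd'}}^\times\rtimes\phi^{\mathbb Z},$$
where $\phi$ has valuation $f'$ in $D_n$.
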